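# A convergent, linear and structure-preserving parametric finite element method for anisotropic surface diffusion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a family of linear parametric finite element methods (PFEMs) for a closed planar curve moving by surface diffusion with an anisotropic surface energy $\gamma(\theta)$. The family contains the energy-stable PFEM of Li and Bao and the classical method of Barrett, Garcke and Nürnberg. For every positive $\gamma\in C^2$, it also contains a method that conserves the area exactly and dissipates the energy for all time steps, at the cost of one linear solve and one dilation per step. We then prove fully discrete error estimates for smooth solutions when $\gamma+\gamma''>0$. For an explicit member of the family, which has both structural properties, the error is $O(\tau+h^2)$ with no relation between the time step $\tau$ and the mesh size $h$. For the two earlier methods, unmodified, the same bound holds when $\tau\ge Ch^2$. The proof uses a total variation bound on the limiting mesh density. The energy estimate is also extended to solid-state dewetting.

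## 1. Introduction

Atoms migrating along the surface of a crystal change its shape without changing its volume. This mechanism, modelled by Mullins [1], drives thermal grooving and the solid-state dewetting of thin films. The surface energy of a crystal depends on orientation, so the resulting flow is anisotropic.

Let $\mathbb T=\mathbb R/\mathbb Z$, and let $X(\cdot,t)=(x,y)^T:\mathbb T\to\mathbb R^2$ parametrize a closed curve $\Gamma(t)$ clockwise, with arc length $s$. Let $J$ be the counterclockwise rotation by $\pi/2$. The tangent, outward normal and curvature are $\mathbf t=(\cos\theta,\sin\theta)^T$, $\mathbf n=J\mathbf t$ and $\kappa=-\partial_s\theta$. For a positive $2\pi$-periodic $\gamma\in C^2$, anisotropic surface diffusion is
$$
\partial_tX=\partial_{ss}\mu\,\mathbf n,\qquad \mu=\tilde\gamma(\theta)\kappa,\qquad \tilde\gamma:=\gamma+\gamma'',\qquad X(\cdot,0)=X_0. \tag{1.1}
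$$
It is parabolic in the weakly anisotropic case $\tilde\gamma>0$. Two standard examples are

(i) the $k$-fold energy $\gamma=1+\beta\cos(k(\theta-\theta_0))$;

(ii) the ellipsoidal energy $\gamma=\sqrt{\mathbf t\cdot H\mathbf t}$, with $H$ symmetric positive definite.

Put $\Phi(r\mathbf t(\theta))=r\gamma(\theta)$ for $r\ge0$. The flow conserves the area and dissipates the energy, which are
$$
A(X)=\int_0^1y\,\partial_\rho x\,d\rho,\qquad W(X)=\int_0^1\Phi(\partial_\rho X)\,d\rho .
$$

Barrett, Garcke and Nürnberg (BGN) introduced a linear, unconditionally energy-stable PFEM for $\gamma\equiv1$ [2] and for sums of ellipsoidal energies [3]. Li and Bao [4, Theorem 4.2] proved that their energy-stable PFEM (ES-PFEM) has this property whenever
$$
2\gamma(\theta)-\gamma(\theta)\cos(\theta-\phi)-\gamma'(\theta)\sin(\theta-\phi)\ge\gamma(\phi)\qquad\forall\,\theta,\phi. \tag{1.2}
$$
Stabilized surface energy matrices relaxed (1.2) to $\gamma(\theta)=\gamma(\theta+\pi)$ [5], then to $3\gamma(\theta)>\gamma(\theta+\pi)$ [6], and finally to $3\gamma(\theta)\ge\gamma(\theta+\pi)$, which is optimal for such matrices [7, 8]. These later methods conserve the area by the device of Bao and Zhao [9], which makes each step nonlinear. For anisotropic curve shortening flow, Jiang, Su and Zhang [10] obtained energy stability for all positive $\gamma\in C^2$ by minimizing a convex majorant at each step.

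Less is known about convergence. There are error estimates for anisotropic surface diffusion of graphs [11], and for a different, semi-discrete parametric method for isotropic surface diffusion [12]. For the second-order curve shortening flow, Bai and B. Li [13] analysed a stabilized BGN method. The original BGN method for that flow was recently treated by Y. Li [14], for $\tau=h^2$ under an additional existence assumption, and by Rao [15], for $h\le c\tau^2$. See [16] for mean curvature flow of surfaces. To our knowledge, no convergence result is available for any of the methods [2–9] applied to (1.1), even when $\gamma\equiv1$.

The aim of this paper is to strengthen the theorem of Li and Bao in two ways.

- We give a linear method that conserves the area exactly and is unconditionally energy stable for **every** positive $\gamma\in C^2$ (Theorem 2.2).
- For every smooth weakly anisotropic $\gamma$, such a method **converges** to smooth solutions at the rate $O(\tau+h^2)$, with $\tau$ and $h$ unrelated (Theorem 4.1 and Corollary 4.1). The same theorem covers the unmodified BGN method and ES-PFEM (Corollaries 4.2 and 4.3).

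Several ingredients have precedents. Limiting tangential velocities were identified for curve shortening flow in [13–15]. The cubic smallness of the tangential force and a tangential Poincaré inequality are used in [14]. A norm adapted to the normal–tangential coupling is used in [15]. Restoring a volume by dilation is familiar from mesh smoothing [17]; we show that it can be made compatible with energy dissipation.

Section 2 presents the methods and their structural properties. Section 3 constructs the parametrization that the nodes follow. Section 4 proves the error estimates, Section 5 treats open curves, and Section 6 concludes.

## 2. A linear PFEM and its properties

### 2.1. The full-discretization

Let $h=1/N$, $\rho_j=jh$ and $t_m=m\tau$. Let $\mathbb K^h$ be the space of continuous piecewise linear functions on this grid of $\mathbb T$. A polygon $X^m\in(\mathbb K^h)^2$, also written $\Gamma^m$, is *regular* if its edges $\mathbf h_j^m=X^m(\rho_j)-X^m(\rho_{j-1})$ are nonzero. Then $\theta^m$, $\mathbf n^m$ and $\partial_s$ are defined edgewise. We use the mass-lumped product
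$$
(f,g)^h_{\Gamma^m}=\frac12\sum_{j=1}^N|\mathbf h^m_j|\big[(f\cdot g)(\rho_j^-)+(f\cdot g)(\rho_{j-1}^+)\big],
$$
with norm $\|\cdot\|_{\Gamma^m}$. It is exact when $f\cdot g$ is edgewise linear. For $p=|p|\mathbf t(\theta)\neq0$,
$$
\nabla\Phi(p)=\xi(\theta):=\gamma\mathbf t+\gamma'\mathbf n,\qquad \nabla^2\Phi(p)=a(p)\,Jp\otimes Jp,\qquad a(p):=\tilde\gamma(\theta)|p|^{-3}. \tag{2.1}
$$

Fix a number $\delta\ge\tau$ and a periodic $2\times2$ matrix function $M(\theta)$ with $Mz\cdot z>0$ for $z\ne0$. We do not require $M$ to be symmetric. Let $X^0$ interpolate $X_0$. Given $X^m$, find $V\in(\mathbb K^h)^2$ and $\mu^{m+1}\in\mathbb K^h$ such that
$$
(V\cdot\mathbf n^m,\varphi)^h_{\Gamma^m}+(\partial_s\mu^{m+1},\partial_s\varphi)^h_{\Gamma^m}=0\qquad\forall\varphi\in\mathbb K^h, \tag{2.2a}
$$
$$
(\mu^{m+1}\mathbf n^m,\omega)^h_{\Gamma^m}-\big(\xi(\theta^m)+\delta M(\theta^m)\partial_sV,\partial_s\omega\big)^h_{\Gamma^m}=0\qquad\forall\omega\in(\mathbb K^h)^2. \tag{2.2b}
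$$
Put $\widehat X=X^m+\tau V$, and let $\mathbf c$ be the mean of its vertices. The step is completed by one of the updates
$$
X^{m+1}=\widehat X, \tag{2.3a}
$$
$$
X^{m+1}=\mathbf c+\big(A(X^m)/A(\widehat X)\big)^{1/2}(\widehat X-\mathbf c). \tag{2.3b}
$$

If $\delta=\tau$ and $M\mathbf t=\xi$, then $\xi+\delta M\partial_sV=M\partial_s\widehat X$. Hence $\delta=\tau$, $M=G:=\gamma I+\gamma'J$ and (2.3a) give the ES-PFEM of [4]. For $\gamma\equiv1$ this is the BGN method [2].

### 2.2. Well-posedness

**Theorem 2.1 (Well-posedness).** *If $X^m$ is regular and $A(X^m)\ne0$, then (2.2) has a unique solution.*

*Proof.* Consider the homogeneous system, in which $\xi$ is omitted. Taking $\varphi=\mu^{m+1}$ and $\omega=V$ gives
$$
\|\partial_s\mu^{m+1}\|_{\Gamma^m}^2+\delta(M\partial_sV,\partial_sV)^h_{\Gamma^m}=0,
$$
so $V$ and $\mu^{m+1}$ are constant. Integration by parts gives $\int_{\Gamma^m}\mathbf n^m\otimes X^m\,ds=A(X^m)I$. The choices $\varphi=V\cdot X^m$ and $\omega=X^m$ therefore yield $|V|^2A(X^m)=0$ and $2\mu^{m+1}A(X^m)=0$. ∎

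### 2.3. Area conservation and energy dissipation

Define
$$
E(\theta,\phi)=\gamma(\phi)-\xi(\theta)\cdot\mathbf t(\phi),\qquad \Lambda(\theta)=\sup_{0<|\phi-\theta|\le\pi}\frac{E(\theta,\phi)}{2-2\cos(\phi-\theta)}.
$$

**Lemma 2.1.** *We have $\Lambda>0$ and $\frac12\tilde\gamma(\theta)\le\Lambda(\theta)\le\frac12\max\tilde\gamma$. Moreover,*
$$
\Phi(\mathbf t(\theta)+z)\le\gamma(\theta)+\xi(\theta)\cdot z+\Lambda(\theta)|z|^2\qquad\forall z\in\mathbb R^2. \tag{2.4}
$$

*Proof.* Positivity follows from $E(\theta,\theta+\pi)=\gamma(\theta)+\gamma(\theta+\pi)$. Since $\partial_\phi^2E+E=\tilde\gamma(\phi)$, and $E=\partial_\phi E=0$ at $\phi=\theta$,
$$
E(\theta,\phi)=\int_\theta^\phi\tilde\gamma(\vartheta)\sin(\phi-\vartheta)\,d\vartheta .
$$
For $0<|\phi-\theta|\le\pi$, the quotient $E/(1-\cos(\phi-\theta))$ is thus a weighted mean of $\tilde\gamma$ between $\theta$ and $\phi$. This gives both bounds on $\Lambda$.

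Now write $\mathbf t(\theta)+z=r\mathbf t(\phi)$ with $r\geq 0$. Then $\Phi(\mathbf t+z)-\gamma-\xi\cdot z=rE$ and $|z|^2=(r-1)^2+r(2-2\cos(\phi-\theta))$. This proves (2.4). ∎

**Theorem 2.2 (Area conservation and energy dissipation).** *Let $\gamma\in C^2$ be positive and $\delta\ge\tau>0$. Suppose that, for a constant $S\ge0$,*
$$
M(\theta)z\cdot z\ge(\Lambda(\theta)+S)|z|^2\qquad\forall\,\theta,z. \tag{2.5}
$$

*(i) Every step of (2.2), (2.3a) satisfies*
$$
W(X^{m+1})+\tau\|\partial_s\mu^{m+1}\|^2_{\Gamma^m}\le W(X^m). \tag{2.6}
$$

*(ii) Suppose that $A(X^0)>0$ and*
$$
S>S_0(X^0):=\frac{W(X^0)^2}{4\pi A(X^0)\min\gamma}.
$$
*Then (2.2), (2.3b) is well defined as long as the polygons are regular. It satisfies (2.6) and $A(X^m)=A(X^0)$.*

*Proof.* Put $U=\tau V$. Taking $\varphi=\tau\mu^{m+1}$ and $\omega=U$ in (2.2) gives
$$
\tau\|\partial_s\mu^{m+1}\|_{\Gamma^m}^2+(\xi,\partial_sU)^h_{\Gamma^m}+\frac\delta\tau(M\partial_sU,\partial_sU)^h_{\Gamma^m}=0 .
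$$
Since $W(\widehat X)=\int_{\Gamma^m}\Phi(\mathbf t+\partial_sU)\,ds$, inequalities (2.4) and (2.5) imply
$$
W(\widehat X)+\tau\|\partial_s\mu^{m+1}\|_{\Gamma^m}^2+S\|\partial_sU\|_{\Gamma^m}^2\le W(X^m). \tag{2.7}
$$
This proves (i).

For (ii), assume inductively that $A(X^m)=A(X^0)$ and $W(X^m)\le W(X^0)$. The area $A(X)=\frac12\int X\cdot J\partial_\rho X\,d\rho$ is quadratic, so (2.2a) with $\varphi=1$ gives
$$
A(\widehat X)=A(X^m)+(U\cdot\mathbf n^m,1)^h_{\Gamma^m}+A(U)=A(X^m)+A(U). \tag{2.8}
$$
By Wirtinger's inequality,
$$
|A(U)|\le\frac{|\Gamma^m|}{4\pi}\|\partial_sU\|_{\Gamma^m}^2=:\chi A(X^m).
$$
Since $|\Gamma^m|\le W(X^0)/\min\gamma$, we have $\chi W(X^m)\le S_0\|\partial_sU\|^2_{\Gamma^m}$. Hence (2.7) gives $\chi\le S_0/S<1$, and
$$
A(\widehat X)\ge(1-\chi)A(X^m)>0,\qquad W(\widehat X)\le(1-\chi)W(X^m)-\tau\|\partial_s\mu^{m+1}\|^2_{\Gamma^m}.
$$
The dilation (2.3b) is therefore defined and restores the area. It multiplies the energy by at most $(1-\chi)^{-1/2}\le(1-\chi)^{-1}$, which yields (2.6). ∎

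**Remark 2.1.** By Lemma 2.1, condition (2.5) can be met for every $\gamma$, for instance by $M=(\frac12\max\tilde\gamma+S)I$. For $M=G$ and $S=0$ it reads $\Lambda\le\gamma$, which is exactly (1.2).

The restriction in [7, 8] comes from the constraint $M\mathbf t=\xi$, which we have dropped. Under that constraint, (2.4) with $Mz\cdot z$ in place of $\Lambda|z|^2$ becomes $\gamma(\theta+\pi)\le3\gamma(\theta)$ at $z=-2\mathbf t$.

## 3. A limiting parametrization and its properties

Throughout Sections 3 and 4 we make the following assumption.

**Assumption 3.1.** The functions $\gamma$ and $M$ are $C^\infty$ and independent of $h,\tau,\delta$, and $\tilde\gamma>0$. Problem (1.1) has a solution $X_e\in C^\infty(\mathbb T\times[0,T])$ with $q_e:=|\partial_\rho X_e|>0$, and $A(X_0)>0$.

We write $\epsilon=h^2/\delta$ and $g=\tilde\gamma^{-1/3}$.

### 3.1. The nodal formulation

For functions on the nodes or on the midpoints, put
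$$
Df(\rho)=\frac{f(\rho+\frac h2)-f(\rho-\frac h2)}h,\qquad \overline f(\rho)=\frac{f(\rho+\frac h2)+f(\rho-\frac h2)}2 .
$$
The product rule is $D(f_1f_2)=\overline{f_1}Df_2+\overline{f_2}Df_1$. For a polygon $X$, let
$$
P=DX,\qquad Q=\overline P,\qquad K=DP,\qquad \nu=JQ,\qquad \Delta_Xf=D(|P|^{-1}Df).
$$
Let $B(p)=M(\theta)/|p|$ for $p=|p|\mathbf t(\theta)$. Testing (2.2) with hat functions gives, for $X=X^m$,
$$
\nu\cdot V=\Delta_X\mu^{m+1},\qquad \mu^{m+1}\nu=-D\nabla\Phi(P)-\delta D(B(P)DV). \tag{3.1}
$$

The two values of $P$ adjacent to a node are $Q\pm\frac h2K$. Suppose that the segment joining them avoids $0$. Then $D\nabla\Phi(P)=\int_{-1/2}^{1/2}\nabla^2\Phi(Q+rhK)K\,dr$. In the Taylor expansion of the integrand, the term linear in $r$ integrates to zero. By (2.1),
$$
D\nabla\Phi(P)=a(Q)(\nu\cdot K)\nu+h^2R(Q,K,h), \tag{3.2}
$$
where
$$
R(Q,K,h)=\int_{-1/2}^{1/2}\int_0^1r^2(1-r')\,\nabla^4\Phi(Q+rr'hK)[K,K,K]\,dr'\,dr .
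$$
The vector $R$ is smooth in its arguments and even in $h$. Define
$$
b(p)=\big(Jp\cdot B(p)^{-1}Jp\big)^{-1},\qquad \ell(p)=b(p)B(p)^{-T}Jp,
$$
so that
$$
\ell\cdot Jp=1,\qquad B^T\ell=b\,Jp,\qquad a/b=\tilde\gamma\;\mathbf n\cdot M^{-1}\mathbf n. \tag{3.3}
$$
Put $Z(X,V)=D(B(P)DV)+\epsilon R(Q,K,h)$. Multiplying the second equation of (3.1) by $\ell(Q)$ gives
$$
\mu^{m+1}=-a(Q)\,\nu\cdot K-\delta\,\ell(Q)\cdot Z(X,V). \tag{3.4}
$$
Now multiply the same equation by $Q$, and insert (3.4) into the first equation. This gives
$$
\begin{aligned}
\mathcal T(X,V)&:=Q\cdot Z(X,V)=0,\\
\mathcal N(X,V)&:=\nu\cdot V+\Delta_X\big(a(Q)\,\nu\cdot K+\delta\,\ell(Q)\cdot Z(X,V)\big)=0.
\end{aligned}\tag{3.5}
$$

We next compute these expressions at $h=\delta=0$, with $\epsilon$ fixed, on a smooth parametrization $Y$ with $V=\partial_tY$. Here $Q=\partial_\rho Y$ and $K=\partial_\rho^2Y$. Put $q=|Q|$ and $\psi=\log(g(\theta)q)$, so that $\nu\cdot K=-q^3\kappa$ and $a(Q)=e^{-3\psi}$. Then $\mathcal N$ becomes $q(\mathbf n\cdot\partial_tY-\partial_{ss}\mu)$.

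Since $\nabla^3\Phi$ is homogeneous of degree $-2$, and $J(Q+rK)\cdot K$ is independent of $r$,
$$
Q\cdot R(Q,K,0)=-\tfrac1{12}\nabla^3\Phi(Q)[K,K,K]=-\tfrac1{12}(\nu\cdot K)^2\,\partial_\rho\big(a(Q)\big)=\tfrac14\tilde\gamma\kappa^2q^4\partial_s\psi .
$$
After division by $q^2$, the equation $\mathcal T=0$ therefore becomes
$$
\mathbf t\cdot\partial_s\big(M\partial_s(\partial_tY)\big)+\frac\epsilon4\,\tilde\gamma\kappa^2q^2\,\partial_s\psi=0. \tag{3.6}
$$

### 3.2. Existence on the whole time interval

We call $M$ **adapted** if it is symmetric and $M\mathbf t=\lambda(g\mathbf t+g'\mathbf n)$ for a constant $\lambda>0$. Every positive multiple of
$$
M_g=g\,\mathbf t\otimes\mathbf t+g'(\mathbf t\otimes\mathbf n+\mathbf n\otimes\mathbf t)+\big(g+(g')^2/g\big)\,\mathbf n\otimes\mathbf n \tag{3.7}
$$
is adapted. The matrix $M_g$ is positive definite because $\det M_g=g^2$.

**Theorem 3.1 (The limiting parametrization).** *There is $\epsilon_0>0$ with the following property. For each $\epsilon\in[0,\epsilon_0]$ there are orientation-preserving diffeomorphisms $\phi(\cdot,t)$ of $\mathbb T$, $0\le t\le T$, with $\phi(\cdot,0)=\mathrm{id}$, such that $Y(\rho,t)=X_e(\phi(\rho,t),t)$ is smooth and solves (3.6). The function $1/|\partial_\rho Y|$ and every derivative of $Y$ are bounded uniformly in $\epsilon$.*

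*If $M$ is adapted, every $\epsilon_0>0$ has this property.*

*Proof.* Call a function *given* if it has the form $f(\phi(\rho,t),t)$, where $f$ is smooth and depends only on $X_e,\gamma,M$. Examples are $\mathbf t$, $\kappa$, $g(\theta)$ and $v_n:=\partial_{ss}\mu$. Given functions and their $s$-derivatives are bounded independently of $\phi$.

We have $q=q_e(\phi,t)\partial_\rho\phi$ and $\partial_tY=v_n\mathbf n+\alpha\mathbf t$, where $\alpha=q_e(\phi,t)\partial_t\phi$. Equation (3.6) reads
$$
L\alpha:=\mathbf t\cdot\partial_s\big(M\partial_s(\alpha\mathbf t)\big)=f_0-\frac\epsilon4\tilde\gamma\kappa^2q^2\partial_s\psi, \tag{3.8}
$$
with $f_0$ given. From $\partial_t\log q=\partial_s\alpha+\kappa v_n$ and $\partial_t\theta=\partial_sv_n+\alpha\partial_s\theta$, we obtain
$$
\partial_t\psi=\zeta+f_1,\qquad \zeta:=g^{-1}\partial_s(g\alpha), \tag{3.9}
$$
with $f_1$ given.

*Step 1: local existence.* For each point $s_0$ of a smooth closed curve there is a point $s_1$ with $\mathbf t(s_1)\perp\mathbf t(s_0)$. Hence $|\alpha(s_0)|\le\int|\partial_s(\alpha\mathbf t)|\,ds$. Also $|\partial_s\alpha|\le|\partial_s(\alpha\mathbf t)|$. Therefore
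$$
-\int_{\Gamma(t)}\alpha L\alpha\,ds=\int_{\Gamma(t)}M\partial_s(\alpha\mathbf t)\cdot\partial_s(\alpha\mathbf t)\,ds\ge c\|\alpha\|^2_{H^1(\Gamma(t))}. \tag{3.10}
$$

We now use the Lagrangian viewpoint of Ebin and Marsden [18]. For $k\ge2$, let $\mathcal U_k=\{\phi\in\mathrm{id}+C^k(\mathbb T):\partial_\rho\phi>0\}$. In the variable $\rho$, the operator $L:C^k\to C^{k-2}$ is a nondegenerate second-order ordinary differential operator that depends smoothly on $(\phi,t)\in\mathcal U_k\times[0,T]$. It has index zero, so it is invertible by (3.10). The right side of (3.8) is a smooth $C^{k-2}$-valued function of $(\phi,t,\epsilon)$.

Thus (3.8) is an ordinary differential equation $\partial_t\phi=\mathcal V(\phi,t,\epsilon)$ on $\mathcal U_k$ with $\mathcal V$ smooth. It has a unique maximal solution, which is smooth in $(t,\epsilon)$.

*Step 2: the solution continues while $\psi$ is bounded.* Suppose that $\psi$ is bounded on $[0,t_1)$. Then $\partial_\rho\phi$ is bounded above and away from zero. Since $q^2\partial_s\psi=\frac12g^{-2}\partial_se^{2\psi}$, the right side of (3.8) has the form $F_0+\partial_sF_1$ with $F_0,F_1$ bounded. By (3.10), $\alpha$ is bounded in $H^1(\Gamma(t))$. By (3.8), so is $(M\mathbf t\cdot\mathbf t)\partial_s\alpha-F_1$. Hence $\alpha$ and $\partial_s\alpha$ are bounded, and so are $\partial_t\phi$ and $\partial_t\partial_\rho\phi$.

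Solving (3.8) for its highest derivative gives
$$
\partial_t\partial_\rho^2\phi=c_0+c_1\partial_\rho^2\phi,
$$
where $c_0,c_1$ are smooth functions of $(t,\epsilon,\phi,\partial_\rho\phi,\partial_t\phi,\partial_t\partial_\rho\phi)$. For $2\le i\le k$, it follows that $\partial_t\partial_\rho^i\phi-c_1\partial_\rho^i\phi$ involves only $\partial_\rho^j\phi$ and $\partial_t\partial_\rho^j\phi$ with $j<i$. Induction on $i$ and Gronwall's inequality bound $\phi$ and $\partial_t\phi$ in $C^k$. So $\phi$ has a limit in $\mathcal U_k$ as $t\uparrow t_1$, and the solution continues.

*Step 3: small $\epsilon$.* For $\epsilon=0$ we have $L\alpha=f_0$, which bounds $\alpha$ and $\partial_s\alpha$ independently of $\phi$. By (3.9), $\psi$ is bounded, so the solution exists on $[0,T]$. By continuous dependence, the $\mathcal U_2$-solution exists on $[0,T]$ for all small $\epsilon$. By Step 2 it lies in every $\mathcal U_k$.

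*Step 4: adapted $M$ and arbitrary $\epsilon\geq0$.* Let $F=M\partial_s(\alpha\mathbf t)$. Adaptedness gives
$$
\mathbf t\cdot F=\lambda g\zeta,\qquad \mathbf n\cdot F=\lambda g'\partial_s\alpha-(M\mathbf n\cdot\mathbf n)\kappa\alpha .
$$
Since $L\alpha=\partial_s(\mathbf t\cdot F)+\kappa\,\mathbf n\cdot F$ and $\zeta=\partial_s\alpha-\kappa\alpha g'/g$, we find
$$
L\alpha=\lambda g\,(\partial_s\zeta-d_0\alpha),\qquad d_0:=\frac{\kappa^2\det M}{(\lambda g)^2}\ge0 .
$$
Thus (3.8) becomes
$$
\partial_s\zeta-d_0\alpha=f_2-d_1\partial_s\psi,\qquad d_1:=\frac{\epsilon\tilde\gamma\kappa^2q^2}{4\lambda g}\ge0, \tag{3.11}
$$
with $f_2$ given.

We apply the classical $L^1$ argument for elliptic equations (cf. [19]). Multiply (3.11) by $-\tanh(rg\alpha)$ and integrate. The first term contributes $\int rg\zeta^2\tanh'(rg\alpha)\,ds\ge0$. Letting $r\to\infty$ gives
$$
\int d_0|\alpha|\,ds\le\int|f_2|\,ds+\int d_1|\partial_s\psi|\,ds. \tag{3.12}
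$$
On the other hand, (3.9) and (3.11) give
$$
\partial_t\partial_\rho\psi=q\,(d_0\alpha+f_2+\partial_sf_1)-d_1\partial_\rho\psi .
$$
The damping term here cancels the last term of (3.12). Indeed, for almost every $t$,
$$
\frac d{dt}\int_0^1|\partial_\rho\psi|\,d\rho\le\int\big(d_0|\alpha|+|f_2|+|\partial_sf_1|-d_1|\partial_s\psi|\big)ds\le\int\big(2|f_2|+|\partial_sf_1|\big)ds\le C .
$$
So the oscillation of $\psi$ is bounded. Moreover, $\int_0^1e^\psi d\rho=\int_{\Gamma(t)}g\,ds$ is bounded above and away from zero. Hence $\psi$ is bounded, and Step 2 gives existence on $[0,T]$.

In both cases, the uniform bounds follow from smoothness in $(t,\epsilon)$ on the compact set $[0,T]\times[0,\epsilon_0]$. ∎

## 4. Error estimates

### 4.1. A generic convergence theorem

For grid functions, let $\langle f_1,f_2\rangle=h\sum f_1\cdot f_2$ and $\|f\|_k^2=\sum_{i=0}^k\langle D^if,D^if\rangle$. The product, composition and interpolation inequalities for these norms are collected in Appendix A and used freely. We impose the condition
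$$
\tilde\gamma(\theta)\;\mathbf n\cdot M(\theta)^{-1}\mathbf n<2\qquad\forall\theta. \tag{4.1}
$$
It follows from (2.5) when $S>0$, since then $\mathbf n\cdot M^{-1}\mathbf n\le(\Lambda+S)^{-1}<2/\tilde\gamma$.

**Theorem 4.1 (Convergence).** *Suppose that Assumption 3.1 and (4.1) hold, and fix $\epsilon_0$ as in Theorem 3.1. There are $\delta_0,C>0$ such that the following holds whenever*
$$
0<\tau\le\delta\le\delta_0,\qquad h^2\le\epsilon_0\delta .
$$
*With either update in (2.3), the method is uniquely defined for $t_m\le T$, and $C^{-1}h\le|\mathbf h_j^m|\le Ch$. If $Y$ is the parametrization of $\Gamma(t)$ from Theorem 3.1 with $\epsilon=h^2/\delta$, and $\mu$ is its weighted curvature, then*
$$
\max_{0<t_m\le T}\Big(\|X^m-Y(\cdot,t_m)\|_2+\|\mu^m-\mu(\cdot,t_m)\|_0\Big)\le C\delta. \tag{4.2}
$$
*In particular, the Hausdorff distance satisfies $d_H(\Gamma^m,\Gamma(t_m))\le C\delta$.*

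*Proof.* The constants $c,C$ are independent of $h,\tau,\delta,m$, and $\delta_0\le1$ is decreased finitely many times. Let $Y^m$ denote the nodal values of $Y(\cdot,t_m)$, and let $V_*=(Y^{m+1}-Y^m)/\tau$. A star marks a quantity computed from $Y^m$. We drop the index $m$ where possible.

By Theorem 3.1, the starred quantities and their first difference quotients in time have bounded spatial differences of every order. Also $|P_*|,|Q_*|\ge c$. On smooth functions, $Df=\partial_\rho f+O(h^2)$ and $\overline f=f+O(h^2)$ in every $C^k$. Since $R$ is even in $h$, the computation leading to (3.6) gives the consistency estimate
$$
\|\mathcal T(Y^m,V_*)\|_2+\|\mathcal N(Y^m,V_*)\|_0\le C(\tau+h^2+\delta)\le C\delta. \tag{4.3}
$$

*Step 1: the error functional.* Put
$$
e=X^m-Y^m,\qquad u=\nu_*\cdot e,\qquad \mathcal Lf=Q_*\cdot D(B(P_*)Df),\qquad z=\mathcal Le,
$$
$$
a_1=\overline{|P_*|^{-1}}\,a(Q_*),\qquad b_1=\overline{|P_*|^{-1}}\,b(Q_*),\qquad b_2=b_1-\frac\tau{2\delta}a_1 .
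$$
By (3.3), (4.1) and $\tau\le\delta$, we have $c\le a_1,b_1,b_2\le C$. Define $\mathcal E=\mathcal E_m$, $\mathcal D$ and $\mathcal H$ by
$$
\mathcal E^2=\|D^2u\|_0^2+\delta\langle b_2D^4u,D^4u\rangle+\|u\|_0^2+\|z\|_1^2+\delta\|z\|_2^2+\delta^2,
$$
$$
\mathcal D=\|D^4u\|_0+\mathcal E,\qquad \mathcal H=(\mathcal E\mathcal D)^{1/2}.
$$
Then
$$
\delta\le\mathcal E\le\mathcal H\le\mathcal D\le C\delta^{-1/2}\mathcal E,\qquad \delta^{1/4}\mathcal D\le C\mathcal H. \tag{4.4}
$$
Lemma A.2 and interpolation give
$$
\|e\|_2\le C\mathcal E,\qquad \|e\|_3\le C\mathcal H\le C\delta^{-1/4}\mathcal E,\qquad \|e\|_4\le C\delta^{-1/2}\mathcal E. \tag{4.5}
$$

We have $\mathcal E_0=\delta$. We shall prove that, if $t_{m+1}\le T$ and
$$
\mathcal E_m\le\delta^{7/8}, \tag{4.6}
$$
then $X^{m+1}$ is defined and $\mathcal E_{m+1}^2\le(1+C\tau)\mathcal E_m^2$.

Under (4.6), $\|e\|_4\le C\delta^{3/8}$. Hence $\|P\|_3+\|Q\|_3+\|K\|_2\le C$, the segments $Q+rhK$ with $|r|\le\frac12$ stay away from $0$, and $A(X^m)\ge c$. By Theorem 2.1, $V$ exists, and it satisfies (3.5). Put
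$$
w=V-V_*,\qquad v=\nu_*\cdot w,\qquad \mathcal W=\delta^{1/4}\|w\|_1+\delta\|w\|_4 .
$$
By interpolation,
$$
\|w\|_k\le C\delta^{-k/4}\mathcal W,\qquad 1\le k\le4. \tag{4.7}
$$

*Step 2: the tangential equation.* We have
$$
Z(X,V)=Z(X,V_*)+\overline{B(P)}D^2w+\big(DB(P)\big)\overline{Dw}. \tag{4.8}
$$
The composition inequality gives
$$
\|B(P)-B(P_*)\|_k\le C\|e\|_{k+1}\quad(k\le3),\qquad \|Z(X,V_*)-Z(Y,V_*)\|_k\le C\|e\|_{k+2}\quad(k\le2). \tag{4.9}
$$
Insert (4.8) into $\mathcal T(X,V)=0$, and replace the coefficients of $w$ by their starred values. With (4.3) and (4.9), we obtain for $k=1,2$
$$
\|\mathcal Lw\|_k\le C\big(\delta+\|e\|_{k+2}+\|e\|_{k+1}\|w\|_{k+2}+\|e\|_{k+2}\|w\|_{k+1}\big).
$$
By (4.5)–(4.7), this implies
$$
\|\mathcal Lw\|_1+\delta^{1/2}\|\mathcal Lw\|_2\le C\big(\mathcal D+\delta^{-3/4}\mathcal E\mathcal W\big)\le C\big(\mathcal D+\delta^{1/8}\mathcal W\big). \tag{4.10}
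$$

*Step 3: the normal equation.* We have
$$
\|\Delta_Xf\|_0\le C\|f\|_2,\qquad \|(\Delta_X-\Delta_Y)f\|_0\le C\|e\|_2\|f\|_2 .
$$
For $c_*=a(Q_*)$ or $b(Q_*)$, the product rule gives
$$
\big\|\Delta_Y(c_*\,\nu_*\cdot D^2f)-\overline{|P_*|^{-1}}\,c_*\,D^4(\nu_*\cdot f)\big\|_0\le C\|f\|_3 .
$$
Next,
$$
a(Q)\,\nu\cdot K=a(Q_*)\,\nu_*\cdot K_*+a(Q_*)\,\nu_*\cdot D^2e+r_1,
$$
where $r_1=(a(Q)\nu-a(Q_*)\nu_*)\cdot K$ satisfies $\|r_1\|_2\le C\|e\|_3$.

By (3.3), $\|\overline{B(P)}^T\ell(Q)-b(Q_*)\nu_*\|_2\le C(\|e\|_3+h^2)$. Hence (4.8) and (4.9) give
$$
\ell(Q)\cdot Z(X,V)=\ell(Q_*)\cdot Z(Y,V_*)+b(Q_*)\,\nu_*\cdot D^2w+r_2,
$$
$$
\|r_2\|_2\le C\big(\|e\|_4+\|w\|_3+(\|e\|_3+h^2)\|w\|_4\big).
$$
Finally, $\|\nu\cdot V-\nu_*\cdot V_*-v\|_0\le C\|e\|_2(1+\|w\|_1)$.

Insert these relations into $\mathcal N(X,V)=0$, and use (4.3) and $\|e\|_4\le C$. The result is
$$
v+\delta b_1D^4v+a_1D^4u=F, \tag{4.11}
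$$
where
$$
\begin{aligned}
\|F\|_0&\le C\big(\delta+\|e\|_3+\delta\|e\|_4+\|e\|_2\|w\|_1+\delta\|w\|_3+\delta(\|e\|_3+h^2)\|w\|_4\big)\\
&\le C\big(\mathcal H+\delta^{1/4}\mathcal W\big).
\end{aligned}
$$

*Step 4: the velocity error.* Lemma A.1 applied to (4.11) gives $\|v\|_0+\delta\|v\|_4\le C(\mathcal D+\delta^{1/4}\mathcal W)$. By interpolation, $\delta^{1/4}\|v\|_1$ obeys the same bound. Lemma A.2 with $k=1,4$, together with (4.10), now yields $\mathcal W\le C(\mathcal D+\delta^{1/8}\mathcal W)$. For small $\delta_0$ the last term is absorbed. Using (4.4), we conclude that
$$
\mathcal W+\|v\|_0+\|\mathcal Lw\|_1+\delta^{1/2}\|\mathcal Lw\|_2\le C\mathcal D,\qquad \|F\|_0\le C\mathcal H. \tag{4.12}
$$
Since $\mathcal D\le C\delta^{3/8}$, it follows that $\|V\|_1+\|\widehat X\|_4\le C$.

*Step 5: the update.* Write $\dot f=(f^{m+1}-f^m)/\tau$. By (2.8), $A(\widehat X)=A(X^m)+\tau^2A(V)$, and $|A(V)|\le C\|V\|_1^2\le C$. So the factor in (2.3b) is defined and equals $1+O(\tau^2)$. For either update, therefore,
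$$
\dot e=w+r_3,\qquad \|r_3\|_4\le C\tau .
$$
By (4.4), (4.5), (4.7) and (4.12),
$$
\|e^{m+1}\|_3\le C\mathcal H,\qquad \delta^{1/2}\|e^{m+1}\|_4\le C\mathcal E. \tag{4.13}
$$
Now
$$
\dot u=v+\nu_*\cdot r_3+\dot\nu_*\cdot e^{m+1},\qquad \dot z=\mathcal L(w+r_3)+\dot{\mathcal L}e^{m+1},
$$
and $\|\mathcal Lf\|_k+\|\dot{\mathcal L}f\|_k\le C\|f\|_{k+2}$. Hence
$$
\|\dot u-v\|_0+\delta\|\dot u-v\|_4\le C\mathcal H,\qquad \|\dot u\|_0+\|\dot z\|_1+\delta^{1/2}\|\dot z\|_2\le C\mathcal D. \tag{4.14}
$$
Since $\tau\mathcal D\le C\mathcal E$, the second bound gives
$$
\Big[\|u\|_0^2+\|z\|_1^2+\delta\|z\|_2^2\Big]_m^{m+1}\le C\tau\mathcal E\mathcal D+C\tau^2\mathcal D^2\le C\tau\mathcal H^2. \tag{4.15}
$$

*Step 6: the energy estimate.* Let $u^\circ=\frac12(u^m+u^{m+1})$, so that $u=u^\circ-\frac\tau2\dot u$. By (4.11), (4.12) and (4.14),
$$
\dot u+\delta b_2D^4\dot u+a_1D^4u^\circ=\widetilde F,\qquad \|\widetilde F\|_0\le C\mathcal H. \tag{4.16}
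$$
Test (4.16) with $2\tau D^4u^\circ$. Summation by parts and Young's inequality give
$$
\Big[\|D^2u\|_0^2+\delta\langle b_2D^4u,D^4u\rangle\Big]_m^{m+1}+c\tau\|D^4u^\circ\|_0^2\le C\tau\mathcal H^2. \tag{4.17}
$$
Here the weight $b_2^m$ has been replaced by $b_2^{m+1}$ at the new time level. By (4.13), this costs at most $C\tau\delta\|e^{m+1}\|_4^2\le C\tau\mathcal E^2$.

Lemma A.1 applied to (4.16) gives $\delta\|D^4\dot u\|_0\le C(\mathcal H+\|D^4u^\circ\|_0)$. Since $\tau\le\delta$, it follows that $\mathcal D\le C(\mathcal H+\|D^4u^\circ\|_0)$. Adding (4.15) and (4.17), we obtain
$$
\mathcal E_{m+1}^2-\mathcal E_m^2+c\tau\mathcal D^2\le C\tau\mathcal E_m\mathcal D .
$$
Young's inequality now gives $\mathcal E_{m+1}^2\le(1+C\tau)\mathcal E_m^2$, as claimed.

*Step 7: conclusion.* Choose $\delta_0$ with $e^{CT}\delta_0^{1/8}\le1$. By induction, $\mathcal E_m\le e^{CT}\delta\le\delta^{7/8}$ for all $t_m\le T$. The bounds on $\|e\|_2$ and on the edge lengths follow from (4.5). By (3.4), (4.4), (4.7) and (4.12),
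$$
\|\mu^{m+1}-\mu(\cdot,t_m)\|_0\le C\big(\delta+\|e\|_2+\delta\|w\|_2\big)\le C\mathcal E_m,
$$
which completes (4.2). The nodal errors are $O(\delta)$ and the interpolation error of $Y$ is $O(h^2)$, so the Hausdorff bound follows. ∎

### 4.2. Three applications

**Corollary 4.1 (An arbitrary weakly anisotropic energy).** *Let $\gamma$ and $X_e$ satisfy Assumption 3.1. Take $\delta=\max\{\tau,h^2\}$ and $M=\lambda M_g$, where the constant $\lambda$ is so large that*
$$
\lambda\min_{\theta,\,|z|=1}M_g(\theta)z\cdot z>\tfrac12\max\tilde\gamma+S_0(X_0).
$$
*Then there are $h_0,\tau_0,C>0$ such that, for $h\le h_0$, the linear method (2.2), (2.3b) has the following properties.*

*(i) For every $\tau>0$, it conserves the area exactly and satisfies (2.6), as long as the polygons are regular.*

*(ii) For every $\tau\le\tau_0$, the polygons stay regular for $t_m\le T$, their mesh ratio is at most $C$, and*
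$$
\max_{t_m\le T}d_H(\Gamma^m,\Gamma(t_m))\le C(\tau+h^2).
$$

*Proof.* By Lemma 2.1, (2.5) holds with some $S>S_0(X_0)$. Since $S_0(X^0)\to S_0(X_0)$ as $h\to0$, Theorem 2.2 gives (i). The matrix $M$ is adapted and satisfies (4.1), so Theorem 4.1 applies with $\epsilon_0=1$. ∎

**Corollary 4.2 (The BGN methods).** *Let Assumption 3.1 hold with $\gamma\equiv1$ or $\gamma$ ellipsoidal, and fix any $c_0>0$. Then the BGN method [2, 3], with unit mobility, has error $O(\tau)$ in the sense of Theorem 4.1 for all sufficiently small $\tau\ge c_0h^2$. In particular, the error is $O(h^2)$ for $\tau=h^2$.*

*Proof.* For $\gamma=\sqrt{\mathbf t\cdot H\mathbf t}$, the method is (2.2), (2.3a) with $\delta=\tau$ and $M=H/\gamma$. Here $M\mathbf t=\xi$ and $\tilde\gamma=\det H/\gamma^3$. So $g$ is a constant multiple of $\gamma$, and $M$ is adapted. Also $\mathbf n\cdot H^{-1}\mathbf n=\gamma^2/\det H$, so the left side of (4.1) equals $1$. Apply Theorem 4.1 with $\epsilon_0=1/c_0$. ∎

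**Corollary 4.3 (The ES-PFEM).** *Let Assumption 3.1 hold, and suppose that $\gamma\gamma''<\gamma^2+2(\gamma')^2$. There is $C_0>0$, depending on the exact solution, such that the ES-PFEM of [4] has error $O(\tau)$ in the sense of Theorem 4.1 for all sufficiently small $\tau\ge C_0h^2$. This applies to the $k$-fold energy when $|\beta|<1/(1+k^2)$.*

*Proof.* Since $\mathbf n\cdot G^{-1}\mathbf n=\gamma/(\gamma^2+(\gamma')^2)$, the stated inequality is (4.1). Apply Theorem 4.1 with $\delta=\tau$ and $C_0=1/\epsilon_0$. For the $k$-fold energy, $|\beta|<1/(1+k^2)$ gives $|\gamma''|<\gamma$. ∎

## 5. Extension to solid-state dewetting

In solid-state dewetting, the curve is open and its endpoints slide along the substrate $y=0$ with mobility $\eta>0$. The energy is $W_o(X)=W(X)-\sigma(x(1)-x(0))$, where $\sigma$ is a material constant.

As in [4, Section 5], we use nonperiodic piecewise linear functions on $[0,1]$. The second components of $X^m$, $V$ and $\omega$ are required to vanish at both ends. We keep (2.2a) and (2.3a), and add to the left side of (2.2b) the terms
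$$
-\frac1\eta\big[V_1(0)\omega_1(0)+V_1(1)\omega_1(1)\big]+\sigma\big[\omega_1(1)-\omega_1(0)\big].
$$

**Theorem 5.1 (Well-posedness and energy dissipation).** *Let $\gamma\in C^2$ be positive, let $\delta\ge\tau>0$, and let (2.5) hold. If $X^m$ is regular and $A(X^m)\ne0$, then the step has a unique solution, and $W_o(X^{m+1})\le W_o(X^m)$.*

*Proof.* In the homogeneous system, the choices $\varphi=\mu^{m+1}$ and $\omega=V$ show that $\mu^{m+1}$ and $V$ are constant and that $V_1(0)=0$. Hence $V=0$. The choice $\omega=(0,y^m)^T$ then gives $\mu^{m+1}A(X^m)=0$, which proves unique solvability.

In the full system, take $\varphi=\tau\mu^{m+1}$ and $\omega=\tau V$. Using (2.4) and (2.5) as in the proof of (2.7), we get
$$
W_o(X^{m+1})+\tau\|\partial_s\mu^{m+1}\|_{\Gamma^m}^2+\frac\tau\eta\big(V_1(0)^2+V_1(1)^2\big)\le W_o(X^m).\qquad∎
$$

## 6. Conclusions

Separating the implicit matrix $M$ from the vector $\xi$ removes the structural conditions on $\gamma$ from the energy estimate. It also leaves enough dissipation to restore the area by a dilation. When $M$ is built from $(\gamma+\gamma'')^{-1/3}$, the limiting mesh cannot degenerate while the flow is smooth, and the method converges at the rate $O(\tau+h^2)$ with no coupling between $\tau$ and $h$.

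The error estimates concern smooth closed curves with $\tilde\gamma>0$. They do not cover corners or contact points. For matrices that are not adapted, including $G$ in general, the admissible ratio $h^2/\tau$ in Corollary 4.3 depends on the solution, and we have not determined whether this dependence is necessary.

## Appendix A. Discrete inequalities and their proof

The following inequalities hold uniformly in $h$:

- $\|\overline f\|_k\le\|f\|_k$ and $\max|f|\le C\|f\|_1$.
- $\|f\|_k\le C(\|f\|_0+\|D^kf\|_0)$.
- $\|f\|_k\le C\|f\|_i^{(j-k)/(j-i)}\|f\|_j^{(k-i)/(j-i)}$ for $i<k<j$.
- $\|f_1f_2\|_k\le C\|f_1\|_{\max(k,1)}\|f_2\|_k$.
- If $\Psi$ is smooth, $r\ge1$, and $\|f_1\|_r,\|f_2\|_r$ are bounded, then $\|\Psi(f_1)-\Psi(f_2)\|_k\le C\|f_1-f_2\|_k$ for $0\le k\le r$.

To see this, note that by the discrete Fourier transform, $\|f\|_k$ is equivalent to the $H^k(\mathbb T)$ norm of the trigonometric interpolant of $f$. For $k\ge1$, restriction to the grid is bounded from $H^k(\mathbb T)$ to $\|\cdot\|_k$, because differences are local averages of derivatives. The inequalities therefore follow from their continuous versions, and the cases $k=0$ are immediate. Functions that are singular at $p=0$ are first cut off near that point.

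**Lemma A.1.** *If $0<c\le d\le C$ and $f+\delta d\,D^4f=F$ with $0<\delta\le1$, then $\|f\|_0+\delta\|f\|_4\le C\|F\|_0$.*

*Proof.* Test with $\delta D^4f$. Since $\langle f,D^4f\rangle\ge0$, we get $c\delta\|D^4f\|_0\le\|F\|_0$. The equation then bounds $\|f\|_0$. ∎

**Lemma A.2.** *With the notation of Section 4, for small $h$, every vector-valued nodal function $f$ satisfies*
$$
\|f\|_k\le C\big(\|\nu_*\cdot f\|_k+\|\mathcal Lf\|_{\max(k-2,0)}\big),\qquad 1\le k\le4 .
$$

*Proof.* Write $f=f_\nu+f_Q$, where $f_\nu=(\nu_*\cdot f)\nu_*/|\nu_*|^2$ and $f_Q=\alpha Q_*$. Then $\|f_\nu\|_1\le C\|\nu_*\cdot f\|_1$.

Let $|f_Q|$ be largest at the node $\rho_j$. For small $h$ there is a node $\rho_i$ at which the cosine of the angle between $Q_*(\rho_i)$ and $Q_*(\rho_j)$ is at most $\frac12$ in modulus. Projecting onto the direction of $Q_*(\rho_j)$ gives
$$
\tfrac12\max|f_Q|\le|f_Q(\rho_j)-f_Q(\rho_i)|\le\|Df_Q\|_0 .
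$$
Since $\langle\mathcal Lf,\alpha\rangle=-\langle B(P_*)Df,Df_Q\rangle$, it follows that
$$
c\|Df_Q\|_0^2\le C\big(\|Df_\nu\|_0+\|\mathcal Lf\|_0\big)\|Df_Q\|_0 .
$$
This proves the case $k=1$.

For $k\ge2$, the product rule gives
$$
\|\nu_*\cdot D^2f-D^2(\nu_*\cdot f)\|_{k-2}+\big\|Q_*\cdot\overline{B(P_*)}D^2f-\mathcal Lf\big\|_{k-2}\le C\|f\|_{k-1}.
$$
The vectors $\nu_*$ and $\overline{B(P_*)}^TQ_*$ are uniformly linearly independent, because $\nu_*\cdot Q_*=0$ and $Q_*\cdot\overline{B(P_*)}Q_*\ge c$. Solving for $D^2f$ gives
$$
\|f\|_k\le C\big(\|\nu_*\cdot f\|_k+\|\mathcal Lf\|_{k-2}+\|f\|_{k-1}\big).
$$
Induction on $k$ completes the proof. ∎
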